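# The optimal radii in the Paley-Wiener theorem for Harish-Chandra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a Harish-Chandra module for a semisimple Lie group $G$. We compare the vectors obtained from $V$ by test functions, or distributions, supported in a ball of radius $R$ with the vectors whose $K$-Fourier coefficients decay at the exponential rate $r$. We determine all pairs $(r,R)$ for which one of these spaces contains the other. This solves a problem of Gimperlein, Krötz, Kuit and Schlichtkrull.

## 1. Introduction

In the Euclidean Paley-Wiener theorem the radius of the support of a test function equals the exponential type of its Fourier transform, and the same relation holds for distributions. For $K$-finite distributions on a reductive symmetric space this relation was established by van den Ban and Schlichtkrull [1]. They pass between distributions and smooth functions by means of a Dirac sequence, which respects the linear relations among Fourier transforms and enlarges supports by arbitrarily little.

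A similar question can be asked for a single representation. Let $V$ be a Harish-Chandra module for a semisimple Lie group $G$. A theorem of Schmid [15], proved by Kashiwara and Schmid in [11], says that the vectors $\pi(f)v$, with $f\in C_c^\infty(G)$ and $v\in V$, span the space of analytic vectors. For the spherical principal series this is dual to Helgason's conjecture, which was proved in [10]. The first space is the union of subspaces $V_R^{\min}$, where $R$ is the radius of the support of $f$. The second is the union of subspaces $V_r^\omega$, where $r$ is the rate of decay of the $K$-Fourier coefficients.

The Paley-Wiener theorem of Gimperlein, Krötz, Kuit and Schlichtkrull [7] relates the two filtrations. It consists of a *geometric inclusion* $V_R^{\min}\subset V_r^\omega$, valid for $r$ exponentially small in $R$, and an *analytic inclusion* $V_r^\omega\subset V_R^{\min}$, valid when $R$ exceeds a fixed constant and $(\log R)^2/R^2$ is less than a constant multiple of $r$. The optimal bounds are left there as an open problem, even for groups of real rank one.

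In this paper we solve the problem for every Harish-Chandra module of a connected semisimple group with finite center. For infinite dimensional $V$ we show in Theorem 3.3 that
$$V_R^{\min}\subset V_r^\omega\iff\sinh (br)\sinh (bR)\le1,$$
$$V_r^\omega\subset V_R^{\min}\iff\sinh (cr)\sinh (cR)>1 .$$
The constants $b\geq c>0$ are read off from the associated variety of $V$, and the same statements hold with distributions in place of test functions. In particular, the radius required in the analytic inclusion is asymptotic to $c^{-1}\log(1/r)$ as $r\to0$, and it tends to zero as $r\to\infty$. The theorems of [7], [10] and [11] are not used, so we also obtain a new proof of Schmid's theorem.

The proof occupies Sections 4–10. In Section 4 we give a regularization for a fixed module, analogous to that of [1], Sections 12–13. We use it, as in [1], to exchange distributions for smooth functions without essential loss of radius. We also let the Dirac sequence shrink at the rate at which a matrix coefficient grows. This gives the compactness behind a maximum principle (Section 7), from which the analytic inclusion follows. The geometric inclusion comes from a Schwarz lemma (Section 5), proved by a differential inequality of the kind introduced by Kato [12]. Optimality is shown in Sections 9–10. Finally, in Section 11 we deduce a version of Helgason's conjecture for eigenfunctions defined only in a ball.

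## 2. Notation

Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, $\theta$ the Cartan involution and $\mathfrak g=\mathfrak k+\mathfrak p$ the Cartan decomposition. Put $d=\dim\mathfrak p$ and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Let $(\cdot,\cdot)$ be the Killing form, which may be rescaled by a positive constant on each simple ideal. We give $\mathfrak g$ the inner product $\langle X,Y\rangle=-(X,\theta Y)$, and identify $\mathfrak p_{\mathbb C}$ with its dual by $(\cdot,\cdot)$.

Let $|g|$ be the distance from $K$ to $gK$ in $G/K$, and let $B_R=\{g\in G\mid |g|\le R\}$. The left and right regular actions of $D\in U(\mathfrak g)$ are denoted by $\mathsf L_D$ and $\mathsf R_D$. For $\tau\in\hat K$ let $|\tau|^2$ be the eigenvalue on $\tau$ of $-\sum X_i^2$, where $(X_i)$ is an orthonormal basis of $\mathfrak k$. The number $|\tau|$ differs from the length of the highest weight by a bounded amount.

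Let $V=\bigoplus_\tau V_\tau$ be an infinite dimensional Harish-Chandra module. We fix a finite sum $E$ of isotypic components which generates $V$, and put $V_n=U_n(\mathfrak g)E$. Then $\operatorname{gr}V$ is a finitely generated $S(\mathfrak p_{\mathbb C})$-module. Its support is the *associated variety* $\mathrm{AV}(V)\subset\mathfrak p_{\mathbb C}$, a non-zero closed $K_{\mathbb C}$-stable cone of nilpotent elements (see [17]).

Let $\|\cdot\|$ be the norm of a Hilbert globalization of $V$ in which $K$ acts unitarily, and let $(\pi,V^\infty)$ be its space of smooth vectors. We use the Casselman-Wallach theorem in the following form (see [5], [18] Ch. 11, [2]).

**(CW1)** The assignment $V\mapsto V^\infty$ is an exact functor, independent of the Hilbert globalization. The topology of $V^\infty$ is given by the norms $\big(\sum_\tau(1+|\tau|)^{2N}\|v_\tau\|^2\big)^{1/2}$, $N\in\mathbb N$.

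**(CW2)** The map $f\mapsto\pi(f):=\int_G\pi(g)f(g)\,dg$ is a surjection $\mathcal S(G)\otimes E\to V^\infty$. Here $\mathcal S(G)$ is the Fréchet space of smooth functions whose derivatives are $O(e^{-M|g|})$ for all $M$.

Let $\tilde V=\bigoplus_\tau\tilde V_\tau$, where $\tilde V_\tau=(V_\tau)^*$, with the dual norm. To $\ell\in\tilde V$ we associate the matrix coefficient
$$u_\ell:G\to E^*,\qquad u_\ell(g)(v)=\ell(\pi(g)v).$$
It satisfies $u_\ell(gk)=\sigma(k)^{-1}u_\ell(g)$, where $\sigma$ is the unitary representation of $K$ on $E^*$. There is a constant $M_0$ such that
$$|u_\ell(g)|\le Ce^{M_0|g|}\|\ell\|.\tag{2.1}$$
We write $|u|_R=\sup_{B_R}|u|$. The letter $C$ denotes constants which are independent of $\ell$ and $\tau$.

## 3. The Paley-Wiener theorem

The following spaces are those of [7], supplemented by their analogue for distributions.

**Definition 3.1.** Let $R,r>0$. By $V_R^{\min}$ we denote the span of the vectors $\pi(f)v$, where $v\in V$ and $f$ is a smooth function supported in $B_R$. The space $V_R^{\rm dist}$ is defined in the same way with $f$ a distribution. By $V_r^\omega$ we denote the Fréchet space of all $v\in V^\infty$ such that
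$$\|v\|_{r'}^2:=\sum_\tau e^{2r'|\tau|}\|v_\tau\|^2<\infty\qquad\text{for all } r'<r .$$

In the first two definitions it suffices to take $v\in E$. By (CW1), the space $V^\omega_r$ does not depend on the norm, and it is compatible with submodules and quotient maps.

If $Y,Z\in\mathfrak p$ and $\xi=Y+iZ$ is nilpotent, then $(\xi,\xi)=0$, and hence $|Y|=|Z|$. If moreover $\xi\neq0$, then $[Y,Z]\ne0$, since otherwise $\xi$ would be semisimple.

**Definition 3.2.** Let $\mathfrak g'$ be the smallest ideal of $\mathfrak g$ with $\mathrm{AV}(V)\subset\mathfrak g'_{\mathbb C}$. We define $b$ as the greatest length of a restricted root of $\mathfrak g'$, and we put
$$c=\min\big\{\,|[Y,Z]|\ \big|\ Y,Z\in\mathfrak p,\ |Y|=|Z|=1,\ Y+iZ\in\mathrm{AV}(V)\big\}.$$

Then $0<c\le b$. For $x,R>0$ let
$$\rho_x(R)=\int_R^\infty\frac{dt}{\sinh xt}=\frac1x\log\coth\frac{xR}2 .$$
This function is continuous, and strictly decreasing in $R$. The equation $r=\rho_x(R)$ is equivalent to $\sinh(xr)\sinh(xR)=1$. Our main result is the following.

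**Theorem 3.3.** *Let $R,r>0$.*

*(a) $V_R^{\min}\subset V_r^\omega$ if and only if $r\le\rho_b(R)$.*

*(b) $V_r^\omega\subset V_R^{\min}$ if and only if $r>\rho_c(R)$.*

*Both statements remain true with $V_R^{\rm dist}$ in place of $V_R^{\min}$.*

The constant $c$ has a second description, which is not needed in the proof. On a non-zero nilpotent $K_{\mathbb C}$-orbit in $\mathfrak p_{\mathbb C}$, the minimum of $|[Y,Z]|$ in Definition 3.2 is $2/|H|$. Here $H\in\mathfrak p$ is the neutral element of a $\theta$-stable $\mathfrak{sl}_2$-triple in $\mathfrak g$ attached to the orbit (see [14], [16]). Thus $c=2/\max|H|$, where the maximum is taken over the orbits in $\mathrm{AV}(V)$. For example, for a principal series of $SL(n,\mathbb R)$, with the trace form, $b^2=2$ and $c^2=12/(n^3-n)$.

We have $b=c$ for all $V$ if $G=SO_0(n,1)$, and for simple $G$ whenever $\mathrm{AV}(V)\setminus\{0\}$ consists of minimal orbits. In these cases the theorem identifies the two filtrations:
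$$\bigcap_{R'>R}V_{R'}^{\min}=V^\omega_{\rho_b(R)} .$$
If $c<b$, the theorem shows that the space on the left is not equal to any $V_r^\omega$.

## 4. Regularization

Matrix coefficients are reproduced by convolution with suitable test functions, by a result of Harish-Chandra ([8], Thm. 1). We need a version with control of the radius and the derivatives.

**Lemma 4.1.** *For all sufficiently small $\delta>0$ there is a smooth function $\Phi_\delta:G\to\operatorname{End}(E)$, supported in $B_\delta$, such that*
$$v=\int_G\pi(y)\Phi_\delta(y)v\,dy\qquad(v\in E).\tag{4.1}$$
*For $D\in U_m(\mathfrak g)$ the $L^1$-norm of $\mathsf L_D\Phi_\delta$ is $O(\delta^{-m})$.*

**Proof.** Let $\chi\in C_c^\infty(\mathfrak p)$ be $\operatorname{Ad}K$-invariant, supported in the unit ball, and of integral one. The operator $\int\chi(X)\pi(\exp\delta X)\,dX$ commutes with $K$. It therefore preserves $E$, and on $E$ it tends to the identity as $\delta\to0$. For small $\delta$ let $T_\delta$ be its inverse on $E$.

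Write $dy=j(X)\,dX\,dk$ for $y=\exp(X)k$, and put
$$\Phi_\delta(\exp(X)k)=\delta^{-d}\chi(X/\delta)\,j(X)^{-1}\pi(k)^{-1}T_\delta .$$
Then (4.1) holds. The derivatives of order at most $m$ are $O(\delta^{-d-m})$, and the support has volume $O(\delta^d)$. $\square$

**Corollary 4.2.** *Let $\delta>0$ be sufficiently small. Then*
$$V_R^{\min}\subset V_R^{\rm dist}\subset V_{R+\delta}^{\min}.\tag{4.2}$$
*For $D\in U_m(\mathfrak g)$, $\ell\in\tilde V$ and $g\in G$ we have*
$$|\mathsf R_Du_\ell(g)|\le C_D\,\delta^{-m}\sup_{gB_\delta}|u_\ell|,\tag{4.3}$$
*with $C_D$ independent of $\delta$. Moreover,*
$$|u_\ell|_R\le C_\delta\|u_\ell\|_{L^2(B_{R+\delta})}.\tag{4.4}$$

**Proof.** If $f$ is a distribution supported in $B_R$ and $v\in E$, then $\pi(f)v=\pi(f*\Phi_\delta v)$. The function $f*\Phi_\delta v$ is smooth and supported in $B_{R+\delta}$, which gives (4.2). It also follows from (4.1) that
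$$\mathsf R_Du_\ell(g)(v)=\int_Gu_\ell(gy)\big(\mathsf L_D\Phi_\delta(y)v\big)\,dy,$$
and this gives (4.3) and (4.4). $\square$

## 5. A Schwarz lemma

A matrix coefficient that vanishes to high order at the origin is small in every ball. The next lemma shows that the lower its $K$-type is, the smaller it is. Let $N_\ell(t)$ be the $L^2$-norm of $u_\ell$ on the sphere of radius $t$ in $G/K$.

**Lemma 5.1.** *Let $0<x_0<x$ and $T>0$. There exists $n_0$ with the following property. If $n\ge n_0$, if $\ell\in\tilde V_\tau$ vanishes on $V_{n-1}$, and if $|\tau|\le x_0n$, then*
$$t\mapsto N_\ell(t)\,\tanh(xt/2)^{-n}$$
*is non-decreasing on $(0,T]$.*

**Proof.** All estimates below are for $0<t\le T$, with constants independent of $n$ and $\ell$.

*Step 1: polar coordinates.* The Casimir element preserves $E$. Hence $u=u_\ell$, viewed as a section of $G\times_KE^*$, satisfies $\Delta u=Au$, where $\Delta$ is the connection Laplacian and $A\in\operatorname{End}(E^*)$ is fixed.

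Let $\Sigma$ be the unit sphere in $\mathfrak p$. For $\omega\in\Sigma$ let $\Theta$ be the non-negative square root of $(\operatorname{ad}\omega)^2$ on $\omega^\perp\subset\mathfrak p$, and put $S_t=\Theta^{-1}\sinh t\Theta$. The volume element of $G/K$ is $J\,dt\,d\omega$, where $J=\det S_t$. The function $t^{1-d}J$ is smooth, even in $t$, and equal to $1$ at $t=0$. Put
$$w(t)(\omega)=J^{1/2}u(\exp t\omega).$$
In this proof $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Sigma)$, so that $\|w(t)\|=N_\ell(t)$.

Let $\partial$ be the gradient on $\Sigma$. For $X\perp\omega$ we have
$$\exp(-t\omega)\,\partial_X\exp(t\omega)=S_tX+\frac{1-\cosh(t\operatorname{ad}\omega)}{\operatorname{ad}\omega}X,$$
and the last term lies in $\mathfrak k$. Therefore $J^{1/2}$ times the tangential covariant gradient of $u$ equals
$$\nabla_tw:=S_t^{-1}(\partial w+\Gamma_tw),$$
where $\Gamma_t$ is of order zero, smooth in $(t,\omega)$ and even in $t$. The equation $\Delta u=Au$ becomes
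$$w''=\nabla_t^*\nabla_tw+\kappa t^{-2}w+q_0w,\qquad\kappa=\tfrac14(d-1)(d-3),\tag{5.1}$$
where $q_0$ is a multiplication operator of norm at most some constant $C_0$.

For $X\in\mathfrak k$, the operator $\mathsf L_X$ acts on $w$ as $-\partial_{[X,\omega]}+\sigma(X)$, because $J$ is $K$-invariant. Since $\sum\|\mathsf L_{X_i}w\|^2=|\tau|^2\|w\|^2$, we find $\|\Theta\,\partial w\|\le(|\tau|+C)\|w\|$. Hence
$$\|\sinh(t\Theta)\nabla_tw\|\le(|\tau|+C_1)\|w\|.\tag{5.2}$$

*Step 2: variation of the tangential energy.* Put $Q_t(f)=\|\nabla_tf\|^2$, and let $\dot Q_t(f)$ be its derivative in $t$ for fixed $f$. The derivative of $\nabla_t$ is $-\Theta\coth(t\Theta)\nabla_t+S_t^{-1}\dot\Gamma_t$. The last term is bounded, since $\dot\Gamma_t=O(t)$. Thus
$$-\dot Q_t(f)\le2\langle\Theta\coth(t\Theta)\nabla_tf,\nabla_tf\rangle+C\|f\|\,Q_t(f)^{1/2}.$$

With $y=\sinh^2z$ we have
$$z\coth z=\int_0^1\Big(\frac{1+y}{1+y\eta^2}\Big)^{1/2}d\eta .$$
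This is a concave function of $y\geq 0$ with positive derivative. Its tangent at $z=xt$ gives
$$z\coth z\le\alpha+\gamma\sinh^2z\quad(z\ge0),\qquad\text{with equality at }z=xt.\tag{5.3}$$
Here $\alpha=\alpha(t)=1+O(t^2)$ and $\gamma=\gamma(t)\ge\gamma_0>0$.

Fix $\epsilon>0$ with $\epsilon\le\frac12\gamma_0(x^2-x_0^2)$, and put $a(t)=\alpha/t+\epsilon t$. For every scalar multiple $f$ of $w(t)$ we obtain from (5.2) and (5.3) that
$$-\dot Q_t(f)\le2a\,Q_t(f)+\frac2t\big(\gamma(|\tau|+C_1)^2+C\big)\|f\|^2.\tag{5.4}$$

*Step 3: a differential inequality.* Put
$$\phi=n\log\tanh(xt/2),\qquad s=\phi'=\frac{nx}{\sinh xt},\qquad f=e^{-\phi}w,$$
and $p=s^2+s'-\kappa t^{-2}+C_0$. By (5.1),
$$f''+2sf'+pf=\nabla_t^*\nabla_tf+q_1f,\tag{5.5}$$
where $q_1=q_0+C_0$ is bounded and $\operatorname{Re}\langle q_1f,f\rangle\ge0$. Let
$$F=\|f'\|^2+p\|f\|^2-Q_t(f).$$
Then
$$F'=-4s\|f'\|^2+2\operatorname{Re}\langle q_1f,f'\rangle+p'\|f\|^2-\dot Q_t(f),$$
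and (5.4) gives
$$F'+2aF\le(2a-4s+1)\|f'\|^2+\Big[p'+2ap+\frac2t\big(\gamma(|\tau|+C_1)^2+C\big)\Big]\|f\|^2 .$$
The first coefficient is negative for large $n$, since $ta$ is bounded and $ts\ge n/C$.

For the second coefficient, the case of equality in (5.3) and the bound $ts\le n$ yield
$$(s^2)'+2as^2=2\epsilon ts^2-\frac{2\gamma n^2x^2}t\le\frac{2n^2}t(\epsilon-\gamma x^2).$$
The remainder $p_1=p-s^2$ satisfies $p_1=-(n+\kappa)t^{-2}+O(n)$ and $p_1'=2(n+\kappa)t^{-3}+O(n)$. As $a=t^{-1}+O(t)$, we get $p_1'+2ap_1=O(n/t)$. The square bracket is therefore at most
$$\frac2t\Big(n^2\big(\epsilon-\gamma(x^2-x_0^2)\big)+O(n)\Big),$$
which is negative for large $n$. We conclude that $F'+2aF\le0$ for $n\ge n_0$.

*Step 4: conclusion.* Since $u$ vanishes to order $n$ at the origin, $f$ is $t^{(d-1)/2}$ times a smooth function on $[0,T]\times\Sigma$. Hence $t^2F\to0$ as $t\to0$; note that $d\ge2$. The integrating factor $\exp(2\int a)$ is comparable to $t^2$, so $F\le0$. In particular $Q_t(f)\ge p\|f\|^2$.

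For $h=\|f\|^2$, equation (5.5) now gives $h''\ge-2sh'$, that is, $(e^{2\phi}h')'\ge0$. Since $e^{2\phi}h'\to0$ as $t\to0$, it follows that $h'\ge0$. $\square$

**Corollary 5.2.** *Let $x,R>0$ and $r<\rho_x(R)$. There is a constant $C$ such that*
$$|u_\ell|_R\le Ce^{-rxn}\|\ell\|$$
*whenever $\ell\in\tilde V_\tau$ vanishes on $V_{n-1}$ and $|\tau|\le xn$.*

**Proof.** We have $\tanh(xR/2)<e^{-rx}$. Hence we can choose $y>x$, a small $\delta>0$ and $T>R+\delta$ such that
$$\tanh(y(R+\delta)/2)\le e^{-rx}\tanh(yT/2).$$
Apply Lemma 5.1 with $(x,y)$ in place of $(x_0,x)$. Together with (2.1) it gives $N_\ell(t)\le Ce^{-rxn}\|\ell\|$ for $t\le R+\delta$ and $n\ge n_0$. Now use (4.4). For $n<n_0$ the assertion follows from (2.1). $\square$

## 6. The geometric inclusion

**Proposition 6.1.** *If $r<\rho_b(R)$, then $|u_\ell|_R\le Ce^{-r|\tau|}\|\ell\|$ for all $\tau$ and all $\ell\in\tilde V_\tau$.*

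**Proof.** We may assume $r>0$. Write $\mathfrak p=\mathfrak p'+\mathfrak p''$ according to $\mathfrak g'$ and its complementary ideal. For $X\in\mathfrak k$ and $Y\in\mathfrak p'$ we have $|[X,Y]|\le b|X||Y|$. Hence the weights of $K$ in $\mathfrak p'_{\mathbb C}$ have length at most $b$.

The elements of $\mathfrak p''$ vanish on $\mathrm{AV}(V)$, so a power of the ideal they generate annihilates $\operatorname{gr}V$. It follows that every $K$-type $\tau'$ in $V_n$ satisfies $|\tau'|\le bn+C$.

Choose $x>b$ with $r<\rho_x(R)$, and let $n$ be the least integer with $xn\ge|\tau|$. With finitely many exceptions, $\tau$ does not occur in $V_{n-1}$, and then Corollary 5.2 applies. The exceptions are covered by (2.1). $\square$

Let $f\in C_c^\infty(G)\otimes E$ be supported in $B_R$. Since $\ell(\pi(f))=\int u_\ell(g)(f(g))\,dg$, the proposition gives $\|\pi(f)_\tau\|\le Ce^{-r'|\tau|}\|f\|_{L^1}$ for all $r'<\rho_b(R)$. The number of $K$-types with $|\tau|\le\Lambda$ grows polynomially in $\Lambda$. Hence $V_R^{\min}\subset V^\omega_{\rho_b(R)}$.

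By (4.2), $V_R^{\rm dist}\subset V^\omega_{\rho_b(R+\delta)}$ for all small $\delta$, and therefore $V_R^{\rm dist}\subset V^\omega_{\rho_b(R)}$ as well. This proves the sufficiency in Theorem 3.3 (a).

## 7. A maximum principle

**Proposition 7.1.** *Let $0<x<c$ and $0<R_0<R$. There is a constant $M>M_0$ with the following property. Let $\tau\in\hat K$ and $\ell\in\tilde V_\tau$, and put*
$$\Psi(t)=Mt-|\tau|\rho_x(t).$$
*Then the maximum of $|u_\ell(g)|e^{-\Psi(|g|)}$ over the set $\{|g|\ge R_0\}$ is attained in $B_R$.*

**Proof.** The maximum exists by (2.1). Suppose that the assertion is false. Then there are sequences $M_j\to\infty$, $\tau_j$ and $\ell_j\ne0$ such that, for the corresponding $u_j$ and $\Psi_j$, the maximum is attained at a point $g_j$ with $t_j=|g_j|>R$.

The function $|u_j|$ is right $K$-invariant, and we may replace $\ell_j$ by a $K$-translate. Hence we may assume that $g_j=\exp t_j\omega_j$, with unit vectors $\omega_j\in\mathfrak a$ converging to some $\omega$. We normalize so that $|u_j(g_j)|=1$. Put
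$$s_j=\Psi_j'(t_j)=M_j+\frac{|\tau_j|}{\sinh xt_j}.$$
Then
$$s_j\to\infty\qquad\text{and}\qquad|\tau_j|/s_j\le\sinh xt_j.\tag{7.1}$$

*Step 1: rescaling.* Define $U_j(X)=u_j(g_j\exp(X/s_j))$ for $X\in\mathfrak g$. The Hessian of the distance function is bounded outside $B_{R_0}$. Hence, uniformly for $X$ in a compact set,
$$|g_j\exp(X/s_j)|=t_j+\langle\omega_j,X\rangle/s_j+O(s_j^{-2}).$$
On $[R_0,\infty)$ we have $|\Psi_j''|\le C\Psi_j'$. It follows that
$$\Psi_j(|g_j\exp(X/s_j)|)-\Psi_j(t_j)\to\langle\omega,X\rangle\tag{7.2}$$
locally uniformly, and that $\Psi_j(t_j+y/s_j)-\Psi_j(t_j)$ is bounded for bounded $y$.

We now apply (4.3) with $\delta=1/s_j$. By the maximality of $g_j$, it shows that all derivatives of the $U_j$ are locally uniformly bounded. A subsequence thus converges in $C^\infty(\mathfrak g)\otimes E^*$ to a function $U$ with
$$|U(0)|=1,\qquad|U(X)|\le e^{\langle\omega,X\rangle}.$$
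In the limit, $s_j^{-1}\mathsf R_X$ becomes the directional derivative $\partial_X$, and $s_j^{-1}\mathsf L_X$ becomes $-\partial_X$.

*Step 2: the spectrum of the limit.* For $X\in\mathfrak k$ we have $\mathsf R_Xu_j=-\sigma(X)u_j$, and hence $\partial_XU=0$. We may therefore regard $U$ as a function on $\mathfrak p$.

Let $P\in S^m(\mathfrak p_{\mathbb C})$ annihilate $\operatorname{gr}V$. Its symmetrization $D$ maps $E$ into $V_{m-1}$. Hence $\mathsf R_Du_j$ is a fixed linear expression in the right derivatives of $u_j$ of order less than $m$. In the limit we obtain $P(\partial)U=0$.

The function $U_0=e^{-\langle\omega,\cdot\rangle}U$ on $\mathfrak p$ is bounded and non-zero. Let $Z\in\mathfrak p$ be a point in the support of its Fourier transform. Then $P(\omega+iZ)=0$ for all $P$ as above, so that $\omega+iZ\in\mathrm{AV}(V)$. Consequently
$$|Z|=1,\qquad|[\omega,Z]|\ge c.\tag{7.3}$$

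*Step 3: the constraint from the $K$-type.* For $X\in\mathfrak k$, the function $\vartheta\mapsto u_j(\exp(\vartheta X)g)$ is a sum of exponentials with real frequencies of modulus at most $|\tau_j||X|$. By Bernstein's inequality ([3], Thm. 11.1.2) and the maximality of $g_j$,
$$|\mathsf L_X^mu_j(g)|\le(|\tau_j||X|)^m\,e^{\Psi_j(|g|)-\Psi_j(t_j)}\qquad(|g|\ge R_0,\ m\in\mathbb N).$$

Suppose that elements $X_j\in\mathfrak k$ satisfy
$$\operatorname{Ad}(g_j^{-1})X_j\to W\in\mathfrak g,\qquad\limsup_j|\tau_j||X_j|/s_j\le\eta .\tag{7.4}$$
Then $\langle W,\omega\rangle=0$, and by (7.2) we obtain $|\partial_W^mU_0|\le\eta^m$ for all $m$. Thus $U_0$ is of exponential type $\eta$ in the direction $W$. By the Euclidean Paley-Wiener theorem,
$$|\langle W,Z\rangle|\le\eta.\tag{7.5}$$

*Step 4: the contradiction.* Passing to a subsequence, we may assume that $t_j$ has a limit $t\le\infty$.

Suppose first that $t<\infty$. Take $X_j=X\in\mathfrak k$ constant. The $\mathfrak p$-component of $W$ is $-\sinh(t\operatorname{ad}\omega)X$, and by (7.1) we may take $\eta=|X|\sinh xt$. As $X$ is arbitrary, (7.5) gives
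$$|\sinh(t\operatorname{ad}\omega)Z|\le\sinh xt .$$
On the other hand, the function $y\mapsto\sinh^2(t\sqrt y)$ is convex and increasing. By Jensen's inequality and (7.3),
$$|\sinh(t\operatorname{ad}\omega)Z|\ge\sinh\big(t\,|[\omega,Z]|\big)\ge\sinh ct .$$
This contradicts $x<c$.

Suppose next that $t=\infty$. By (7.3) there are a restricted root $\beta$ with $\beta(\omega)\ge c$, and a vector $Y\in\mathfrak g_\beta$, such that $\langle Y-\theta Y,Z\rangle\ne0$. Take
$$X_j=\frac{Y+\theta Y}{\sinh (t_j\beta(\omega_j))}.$$
Then (7.4) holds with $W=(Y+\theta Y)-(Y-\theta Y)$, and with $\eta=0$ by (7.1). This contradicts (7.5). $\square$

## 8. The analytic inclusion

**Proposition 8.1.** *If $r>\rho_c(R)$, then $\|\ell\|\le Ce^{r|\tau|}|u_\ell|_R$ for all $\tau$ and all $\ell\in\tilde V_\tau$.*

**Proof.** Choose $x<c$ and $R_0<R$ such that $\rho_x(R_0)<r$, and let $M$ be as in Proposition 7.1. Since $\Psi$ is increasing, that proposition gives
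$$|u_\ell(g)|\le e^{M|g|}\,e^{|\tau|\rho_x(R_0)}\,|u_\ell|_R\qquad(g\in G).$$
By (CW1), (CW2) and the open mapping theorem, there are constants $C$ and $N$ such that every $v\in V_\tau$ can be written as $\pi(f)$ with
$$\int_G\|f(g)\|e^{M|g|}\,dg\le C(1+|\tau|)^N\|v\|.$$
Hence $|\ell(v)|\le C(1+|\tau|)^Ne^{|\tau|\rho_x(R_0)}|u_\ell|_R\|v\|$, and the assertion follows. $\square$

Now let $r>\rho_c(R)$ and $v\in V_r^\omega$. Choose $R'<R$ and $r'$ with $\rho_c(R')<r'<r$. For $\ell=\sum\ell_\tau\in\tilde V$, the function $u_{\ell_\tau}$ is an isotypic component of $u_\ell$ for the left action of $K$. Therefore $|u_{\ell_\tau}|_{R'}\le(\dim\tau)^2|u_\ell|_{R'}$, and Proposition 8.1 gives
$$|\ell(v)|\le C\Big(\sum_\tau(\dim\tau)^2e^{r'|\tau|}\|v_\tau\|\Big)|u_\ell|_{R'} .$$
The series converges, because $\dim\tau$ grows polynomially.

By the Hahn-Banach theorem there is an $E$-valued measure $\mu$ on $B_{R'}$ such that $\ell(v)=\int u_\ell\,d\mu$ for all $\ell\in\tilde V$. Thus $v=\pi(\mu)\in V_{R'}^{\rm dist}$. By (4.2) we conclude that $v\in V_R^{\min}\subset V_R^{\rm dist}$. This proves the sufficiency in Theorem 3.3 (b).

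## 9. The geometric inclusion is optimal

Assume that $V_R^{\min}\subset V_r^\omega$ with $r>\rho_b(R)$. We shall reach a contradiction. By (4.2), this will also settle the case of $V_R^{\rm dist}$.

Choose $R_1<R$ with $r>\rho_b(R_1)$. Applying (4.2) to point masses, we see that
$$\pi(g)v\in V_r^\omega\qquad(g\in B_{R_1},\ v\in V).\tag{9.1}$$
This property is inherited by subquotients of $V$.

Fix a minimal parabolic subgroup $MAN$. Let $\mathfrak g_1\subset\mathfrak g'$ be a simple ideal whose highest restricted root $\beta$ has length $b$. The variety $\mathrm{AV}(V)$ is the union of the associated varieties of the irreducible subquotients of $V$. Hence there is such a subquotient $W$ on which $\mathfrak g_1$ does not act locally finitely.

By Casselman's subrepresentation theorem ([18], 3.8.3), we can realize $W$ in a principal series representation. Thus $W$ consists of analytic functions $f$ on $G$, with values in a finite dimensional $M$-module, which satisfy $f(gman)=a^{-\lambda}m^{-1}f(g)$.

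Choose an $\mathfrak{sl}_2$-triple $(H,Y,\bar Y)$ with $Y\in\mathfrak g_\beta$ and $\bar Y=-\theta Y$, and put $X=\bar Y-Y\in\mathfrak k$. Then $|X|=|H|=2/b$. The triple defines a homomorphism $\iota$ from the universal cover of $SL(2,\mathbb R)$ to $G$.

Let $f\in W$ satisfy $f(\exp(\vartheta X)g)=e^{im\vartheta}f(g)$ for some $m$. Such functions span $W$. With $\nu=\lambda(H)$ and $\zeta_\pm=y_{11}\pm iy_{21}$ we have
$$f(\iota(y))=\zeta_+^{(m-\nu)/2}\,\zeta_-^{(-m-\nu)/2}f(e).\tag{9.2}$$

Let $t=bR_1/2$, so that $|\exp tH|=R_1$. By (9.1) and (CW1), the function
$$\vartheta\mapsto f(\exp(-tH)\exp\vartheta X)$$
extends holomorphically to the strip $|\operatorname{Im}\vartheta|<r/|X|=br/2$. It is given by (9.2) with
$$\zeta_\pm=e^{-t}\cos\vartheta\pm ie^t\sin\vartheta .$$
These two factors have simple zeros at the two points $\vartheta=\pm i\operatorname{artanh}(e^{-2t})$, one for each factor. Both points lie in the strip, since $\operatorname{artanh}(e^{-2t})=b\rho_b(R_1)/2$.

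Consequently, either $f(e)=0$, or both exponents in (9.2) are non-negative integers. In the second case $f\circ\iota$ is a homogeneous polynomial of degree $-\nu$ in $(y_{11},y_{21})$. Hence there is an integer $k$ such that $(\bar Y^kf)(e)=0$ for all $f\in W$.

Let $\mathcal W\subset W^*$ be the $\mathfrak g$-module generated by the components of the evaluation map $f\mapsto f(e)$. These generators span a finite dimensional module for $\mathfrak m+\mathfrak a+\mathfrak n$, and they are annihilated by $\bar Y^k$. It follows that $\mathfrak m+\mathfrak a+\mathfrak n$ and $\bar Y$ act locally finitely on $\mathcal W$.

By a theorem of Fernando and Kac (see [6]), the elements of a finite dimensional Lie algebra which act locally finitely on a finitely generated module form a subalgebra. Here this subalgebra of $\mathfrak g$ is parabolic and contains a non-zero vector of $\mathfrak g_{-\beta}$. Therefore it contains $\mathfrak g_1$.

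It follows that an ideal of finite codimension in $U(\mathfrak g_1)$ annihilates the generators, and hence all of $\mathcal W$. By analyticity, $\mathcal W$ separates the points of $W$. Thus $\mathfrak g_1$ acts locally finitely on $W$, contrary to our choice. This completes the proof of Theorem 3.3 (a).

## 10. The analytic inclusion is optimal

We shall apply the Schwarz lemma to $K$-types which are as low as possible for their degree in $\operatorname{gr}V$.

**Lemma 10.1.** *Let $x>c$. For arbitrarily large $n$ there exist $\tau\in\hat K$ with $|\tau|\le xn$, and a non-zero $\ell\in\tilde V_\tau$ which vanishes on $V_{n-1}$.*

**Proof.** The moment map for the action of $K$ on the projective space of $\mathfrak p_{\mathbb C}$ is given by
$$\mu([\xi])(X)=\frac{\langle[X,\xi],\xi\rangle}{i\,|\xi|^2}\qquad(X\in\mathfrak k),$$
where the inner product has been extended to a Hermitian one. For $\xi=Y+iZ$ with $|Y|=|Z|=1$, its norm is $|[Y,Z]|$. Hence the minimum of $|\mu|$ on $\mathrm{AV}(V)$ is $c$.

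We use the following theorem of Mumford ([14], Appendix; see also [4]). For an irreducible closed $K_{\mathbb C}$-stable cone, consider the quotients $\lambda/m$, where $\lambda$ is the highest weight of a $K$-type whose dual occurs in degree $m>0$ of the coordinate ring. These quotients are dense in the intersection of the image of $\mu$ with the positive chamber.

Apply this to a component of $\mathrm{AV}(V)$ on which $|\mu|$ takes the value $c$. We obtain a highest weight vector $P\in S^m(\mathfrak p_{\mathbb C})$, of some weight $\lambda$ with $|\lambda|<xm$, which does not vanish identically on $\mathrm{AV}(V)$.

The localization of $\operatorname{gr}V$ at $P$ is then non-zero, and a Borel subgroup of $K_{\mathbb C}$ acts algebraically on it. Hence it contains a non-zero homogeneous eigenvector $v/P^i$ for this subgroup, where $v\in\operatorname{gr}V$ is a homogeneous weight vector. For all large $j$, the element $P^jv$ is a non-zero highest weight vector in $\operatorname{gr}V$. Its degree is $n=jm+O(1)$, and its weight is $j\lambda+O(1)$.

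For large $j$ the corresponding $K$-type $\tau$ satisfies $|\tau|\le xn$. Since it occurs in $V_n/V_{n-1}$, the space $V_\tau$ is not contained in $V_{n-1}$, and the required $\ell$ exists. $\square$

Assume now that $V_r^\omega\subset V_R^{\rm dist}$, as is the case if $V_r^\omega\subset V_R^{\min}$. A distribution supported in the smooth domain $B_R$ is bounded by a $C^N$-norm over $B_R$ ([9], Thm. 2.3.10). Hence $V_r^\omega$ is the union of the closed, convex and balanced sets
$$\{v\in V_r^\omega\mid|\ell(v)|\le N\|u_\ell\|_{C^N(B_R)}\ \text{for all }\ell\in\tilde V\},\qquad N\in\mathbb N .$$
By Baire's theorem, one of these sets is a neighborhood of zero. Taking (4.3) into account, we find a number $r'$ with $0<r'<r$ such that, for every small $\delta>0$,
$$\|\ell\|\le C_\delta\,e^{r'|\tau|}\,|u_\ell|_{R+\delta}\qquad(\ell\in\tilde V_\tau).$$

Let $x>c$ and $r''<\rho_x(R+\delta)$. We insert the functionals of Lemma 10.1 and apply Corollary 5.2. This gives
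$$1\le Ce^{(r'-r'')xn}$$
for arbitrarily large $n$, so that $r'\ge r''$. Letting $r''\to\rho_x(R+\delta)$, $\delta\to0$ and $x\to c$, we obtain $r>r'\ge\rho_c(R)$. The proof of Theorem 3.3 is complete.

## 11. Eigenfunctions in a ball

The estimates above have a dual formulation, which resembles the Cauchy-Hadamard formula. Let $\ell$ be an arbitrary linear form on $V$, with components $\ell_\tau\in\tilde V_\tau$. Put
$$r(\ell)=\inf\{r>0\mid\|\ell_\tau\|=O(e^{r|\tau|})\}\in[0,\infty].$$
Let $R(\ell)$ be the supremum of the radii $R$ for which there is a $(\mathfrak g,K)$-homomorphism
$$T:V\to C^\infty(\operatorname{int}B_R),\qquad Tv(e)=\ell(v),$$
where $\mathfrak g$ and $K$ act on functions from the right. If there is no such radius, put $R(\ell)=0$. We set $\rho_x(0)=\infty$ and $\rho_x(\infty)=0$.

**Corollary 11.1.** *For every linear form $\ell$ on $V$,*
$$\rho_b(R(\ell))\le r(\ell)\le\rho_c(R(\ell)).$$

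**Proof.** Suppose that $r(\ell)<\rho_b(R)$. By Proposition 6.1 and (4.3), the series $\sum_\tau u_{\ell_\tau}$ converges with all its derivatives in the interior of $B_R$. Hence $Tv(g)=\sum_\tau\ell_\tau(\pi(g)v)$ defines a homomorphism as required, and $R(\ell)\ge R$. This gives the first inequality.

Conversely, let $T$ be given on $\operatorname{int}B_R$. The functions $Tv$ are right $K$-finite and finite under the Casimir operator, and hence analytic. The isotypic components of $Tv$ for the left action of $K$ have the same Taylor series at $e$ as the functions $\ell_\tau(\pi(\cdot)v)$, so they coincide with these functions. Thus $|u_{\ell_\tau}|_{R'}\le C(\dim\tau)^2$ for each $R'<R$. Proposition 8.1 gives $r(\ell)\le\rho_c(R')$, and the second inequality follows. $\square$

As a special case, let $V$ be a spherical principal series module in which the $K$-fixed vector is cyclic. By Kostant [13], $V$ is the universal module generated by a $K$-fixed vector on which $U(\mathfrak g)^K$ acts by the given character. The homomorphisms $T$ then correspond to the joint eigenfunctions of the invariant differential operators in the open ball of radius $R$ in $G/K$.

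The corollary shows that every such eigenfunction is the Poisson transform of a Fourier series on $K/M$ whose coefficients are $O(e^{r|\tau|})$ for all $r>\rho_c(R)$. For $R=\infty$ these series are exactly the hyperfunctions on $K/M$, and we recover Helgason's conjecture.

## References

[1] E. P. van den Ban and H. Schlichtkrull, *A Paley-Wiener theorem for distributions on reductive symmetric spaces.* arXiv preprint, November 2005.

[2] J. Bernstein and B. Krötz, *Smooth Fréchet globalizations of Harish-Chandra modules.* Israel J. Math. **199** (2014), 45–111.

[3] R. P. Boas, *Entire functions.* Academic Press, 1954.

[4] M. Brion, *Sur l'image de l'application moment.* Lecture Notes in Math. **1296**, Springer, 1987, 177–192.

[5] W. Casselman, *Canonical extensions of Harish-Chandra modules to representations of G.* Canad. J. Math. **41** (1989), 385–438.

[6] S. L. Fernando, *Lie algebra modules with finite-dimensional weight spaces, I.* Trans. Amer. Math. Soc. **322** (1990), 757–781.

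[7] H. Gimperlein, B. Krötz, J. J. Kuit and H. Schlichtkrull, *A Paley-Wiener theorem for Harish-Chandra modules.* Camb. J. Math. **10** (2022), 689–742.

[8] Harish-Chandra, *Discrete series for semisimple Lie groups, II.* Acta Math. **116** (1966), 1–111.

[9] L. Hörmander, *The analysis of linear partial differential operators I.* Springer, 1983.

[10] M. Kashiwara, A. Kowata, K. Minemura, K. Okamoto, T. Oshima and M. Tanaka, *Eigenfunctions of invariant differential operators on a symmetric space.* Ann. of Math. **107** (1978), 1–39.

[11] M. Kashiwara and W. Schmid, *Quasi-equivariant D-modules, equivariant derived category, and representations of reductive Lie groups.* In: Lie theory and geometry, Progr. Math. **123**, Birkhäuser, 1994, 457–488.

[12] T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient.* Comm. Pure Appl. Math. **12** (1959), 403–425.

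[13] B. Kostant, *On the existence and irreducibility of certain series of representations.* Bull. Amer. Math. Soc. **75** (1969), 627–642.

[14] L. Ness, *A stratification of the null cone via the moment map*, with an appendix by D. Mumford. Amer. J. Math. **106** (1984), 1281–1329.

[15] W. Schmid, *Boundary value problems for group invariant differential equations.* Astérisque, hors série (1985), 311–321.

[16] J. Sekiguchi, *Remarks on real nilpotent orbits of a symmetric pair.* J. Math. Soc. Japan **39** (1987), 127–138.

[17] D. A. Vogan, *Associated varieties and unipotent representations.* In: Harmonic analysis on reductive groups, Progr. Math. **101**, Birkhäuser, 1991, 315–388.

[18] N. R. Wallach, *Real reductive groups I, II.* Academic Press, 1988, 1992.
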